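\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\title[Double shuffle relations for associators in mould theory]
{A short proof of the double shuffle relations\\ for associators in mould theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moulds, associators, double shuffle relations}
\subjclass[2020]{Primary~16T05, Secondary~11M32}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}_4}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\GARI}{\mathsf{GARI}}
\newcommand{\as}{\mathsf{as}}
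\newcommand{\is}{\mathsf{is}}
\newcommand{\bal}{\mathsf{bal}}
\newcommand{\pent}{\mathsf{pent}}
\newcommand{\minus}{\mathsf{minus}}
\newcommand{\swap}{\mathsf{swap}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\ma}{\mathsf{ma}}
\newcommand{\ser}{\mathsf{ser}}
\newcommand{\Zag}{\mathsf{Zag}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textsf{Step #1:}}}

\begin{document}

\begin{abstract}
Furusho, Hirose and Komiyama extended Drinfeld's associators to moulds with
values in any divisible family of functions, and embedded them into
\'Ecalle's double shuffle set $\GARI(\F)_{\as*\is}$. We give a short proof
of this theorem, for both the balanced and the pentagonal form of its
hypothesis. The pentagon equation is evaluated on five explicit $3\times3$
matrices, and the correction factor comes from the coassociativity of the
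harmonic coproduct. The classical theorem that associators satisfy the
double shuffle relations, an input of the original proof, becomes a
special case.
\end{abstract}

\maketitle
{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

Multiple zeta values satisfy both Drinfeld's associator relations \cite{Dr}
and the regularized double shuffle relations \cite{IKZ,R}. Furusho
\cite{F11} showed that the first system implies the second. Later proofs
follow the convolution approach of Deligne and Terasoma
\cite{DT,EF1,EF2,M}, or pass through the confluence relations
\cite{HS,F22}. They all concern non-commutative power series. \'Ecalle's
moulds \cite{E,S} are more general, since their components may have poles.

Furusho, Hirose and Komiyama \cite{FHK} formulated the associator relations
for moulds with values in any divisible family of functions $\F$. They did
so in two equivalent ways, by a balance condition and by a pentagon
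equation. Their main theorem \cite[\S2.5]{FHK} says that the change of sign
$\minus$ gives inclusions
\[
\GARI(\F)_{\as+\bal}\hookrightarrow\GARI(\F)_{\as*\is},\qquad
\GARI(\F)_{\as+\pent}\hookrightarrow\GARI(\F)_{\as*\is}.
\]
Their proof, the only one we know for general $\F$, has four parts. It
identifies the two formulations by means of the KZ equation. It obtains the
harmonic relations up to a constant factor. It shows, by a computation on
five strands, that a certain series attached to the mould is an ordinary
associator. Finally it applies \cite{F11} to this series in order to remove
the factor.

This paper gives a proof which needs only a short version of the second
part. It is built on one explicit linear operation $\Lambda$
(Definition \ref{def:Lambda}) and runs as follows.
\begin{itemize}
\item If $\Lambda$ kills the right-hand side of the balance condition, the
harmonic relations hold up to a constant factor. Coassociativity makes this
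factor a $2$-cocycle, and one integration removes it
(Proposition \ref{prop:cocycle}).
\item The operation $\Lambda$ always kills the left-hand side of the balance
condition (Proposition \ref{prop:bal}).
\item After a change of coordinates, $\Lambda$ is a matrix coefficient of a
$3\times3$ representation of the braid Lie algebra $\mathfrak t_4$. It
always kills the left-hand side of the pentagon equation
(Proposition \ref{prop:pent}).
\end{itemize}
Each of the two inclusions (Theorem \ref{thm:main}) uses only two of these
three statements. The proof of the pentagonal one is purely algebraic and
contains a proof of Furusho's theorem (Corollary \ref{cor:classical}). We
also obtain the linearized statement which is expected in \cite[\S2.5]{FHK}
(Corollary \ref{cor:linear}).

Several ingredients are due to others. Proposition \ref{prop:bal} is
Furusho's argument with two-variable polylogarithms \cite[\S3]{F11}.
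Together with Step 1 of Proposition \ref{prop:cocycle}, it condenses Steps
1--3 of the proof in \cite{FHK}. Lemma \ref{lem:prolong} is the unique
prolongation theorem of \cite{FHK}, proved here by interpolation instead of
monodromy. The description of the harmonic coproduct by $3\times3$ matrices
coming from braids is due to \cite{DT} and \cite[\S5]{EF1}, and the
homological pentagon equation of \cite{M} is a geometric relative. Our
matrices are of the same kind, but we insert them directly in the pentagon
equation, with no Betti side and no sheaves. Integrating a cocycle of the
additive formal group is classical \cite{L}. It also produces the Duflo
function in \cite{AT}, and the resulting quotient of Gamma factors is
familiar for associators \cite{DT,F11}.

From \cite{FHK} we take only the definitions, including the existence of the
operations without which the theorem could not be stated. The one external
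result we use is the linear independence of iterated integrals, in
Proposition \ref{prop:bal}.

\section{Preparation on moulds}

We fix notation in \S\ref{ss:moulds}. In \S\ref{ss:formulas} we show that
identities pass from power series to any family of functions. The
dictionary between moulds and non-commutative series is recalled in
\S\ref{ss:series}, and the two sets of \cite{FHK} in \S\ref{ss:sets}.

\subsection{Review on moulds}\label{ss:moulds}

A \emph{family of functions} $\F$ is a functor from finite-dimensional
$\Q$-vector spaces and injective linear maps to commutative $\Q$-algebras,
with a natural map from the symmetric algebra. Thus it provides
$\Q[x_1,\dots,x_m]$-algebras $\F_m$, and one may substitute linearly
independent linear forms for the variables. It is \emph{divisible} if
divided differences in any one variable exist and are unique. The basic
example is $\F_\ser$, with $\F_m=\Q[[x_1,\dots,x_m]]$. We fix a divisible
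family with all $\F_m\ne0$.\footnote{If some $\F_m$ is zero, read the
identities between constants below modulo total degree $m$.} By uniqueness,
nonzero linear forms are not zero divisors in $\F_m$ for $m\ge2$.

A \emph{mould} with colours in $[n]=\{1,\dots,n\}$ is a collection of
elements $M(u_1,\dots,u_d\,|\,\sigma)\in\F_d$, for $d\ge0$ and
$\sigma\in[n]^d$. For $n=1$ we omit the colours, and $\GARI(\F)$ is the set
of such moulds with $M(\emptyset)=1$. For an uncoloured $M$ we put
$M_{[2]}(\bu\,|\,\sigma)=M(\bu)$. A \emph{polymould} has several groups of
variables, separated by semicolons; an example is
$(M\otimes N)(\bu;\bu')=M(\bu)N(\bu')$. The product $M\times N$ is the sum,
over all ways of cutting each group in two, of $M$ on the initial parts
times $N$ on the final parts. Let $\PP(\F)$ be the space of polymoulds
$N(\bu;\bu'\,|\,\sigma)$ whose first group is uncoloured and whose second
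group has colours in $[2]$.

A polymould is \emph{constant} if its components are rational numbers.
Uncoloured constants with one, two or three groups form the rings
$\Q[[t]]$, $\Q[[s,t]]$ and $\Q[[r,s,t]]$, where the exponents record the
lengths of the groups. A constant mould with colours in $[2]$ is a
non-commutative series $C(f_1,f_2)$.

Let $\bv=(v_1,\dots,v_p)$ and $\bw=(w_1,\dots,w_q)$. A \emph{stuffle} is a
word in letters $v_k$, $w_l$ and $[v_k,w_l]$ in which each variable occurs
once, the $v$'s in their order and the $w$'s in theirs. Let $\bv*\bw$ be the
set of stuffles. We evaluate a mould on a stuffle by the rule
\[
S(\dots,[v,w],\dots)=\frac{S(\dots,v,\dots)-S(\dots,w,\dots)}{v-w},
\]
and we put $\Delta S(\bv;\bw)=\sum_{\tau\in\bv*\bw}S(\tau)$. This is the map
$\mathit{Sh}_*$ of \cite{FHK}.

\begin{defn}
A mould $S\in\GARI(\F)$ is \emph{symmetril} if $\Delta S=S\otimes S$. It is
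\emph{symmetral} if the same holds when only stuffles without brackets are
counted. The set $\GARI(\F)_{\as*\is}$ consists of the symmetral $M$ such
that $\Gamma\times\swap(M)$ is symmetril for some constant $\Gamma$, where
\[
\swap(M)(v_1,\dots,v_d)=M(v_d,v_{d-1}-v_d,\dots,v_1-v_2).
\]
\end{defn}

Put $\minus(M)(\bu)=M(-\bu)$. It is convenient to work with
\[
\check M(v_1,\dots,v_d\,|\,\sigma)
=M(-v_1,v_1-v_2,\dots,v_{d-1}-v_d\,|\,\sigma);
\]
for a polymould we make this substitution in each group. In the uncoloured
case $\check M$ is $\swap(\minus(M))$ with the variables in reverse order.
Reversal preserves stuffles and reverses products. So for constant $\Gamma$,
\begin{equation}\label{eq:reverse}
\Gamma\times\swap(\minus(M))\text{ is symmetril}
\iff \check M\times\Gamma\text{ is symmetril}.
\end{equation}

\subsection{Formulas and their prolongation}\label{ss:formulas}

We say that an operation on polymoulds is \emph{given by formulas} if each
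component of its output is a fixed polynomial in values of its inputs at
linearly independent linear forms. The coefficients are rational functions
whose denominators are products of linear forms. The operations of
\cite{FHK} recalled in \S\ref{ss:sets}, called mould-proper there, are of
this kind; their denominators come from divided differences.

The theorem asserts identities in $\F_m$ with $m\ge2$. We may therefore
invert all nonzero linear forms in $\F$, and we do so. Formulas can then be
evaluated and composed freely.

\begin{lem}\label{lem:prolong}
If two operations given by formulas agree on polynomial moulds, then they
agree over $\F$.
\end{lem}

\begin{proof}
A component of their difference is a polynomial $H$ over
$\Q(x_1,\dots,x_m)$ in finitely many symbols such as
$N(\ell_1,\dots,\ell_d\,|\,\sigma)$. Suppose $H\ne0$. Choose a point of
$\Q^m$ at which the coefficients of $H$ are defined and not all zero, and at
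which the distinct forms $\ell$ occurring in $H$ take distinct values.
Distinct symbols then refer to different components or to different points.
By interpolation, polynomial moulds can give them any rational values, and
in particular values at which $H$ does not vanish. This is a contradiction.
\end{proof}

\subsection{Review on non-commutative series}\label{ss:series}

Let $\A_n=\Q\langle\langle f_0,\dots,f_n\rangle\rangle$, and let
$\A_n^\dagger$ be the closed subalgebra generated by the elements
$\ad(f_0)^k(f_\sigma)$ with $k\ge0$ and $\sigma\in[n]$. For
$\varphi\in\A_n^\dagger$ we clearly have
\begin{equation}\label{eq:shift}
\varphi(g_0+h,g_1,\dots,g_n)=\varphi(g_0,g_1,\dots,g_n)
\quad\text{if $h$ commutes with all $g_i$.}
\end{equation}
The mould $M=\ma(\varphi)$ is defined by
\begin{multline}\label{eq:ma}
\sum_{k_0,\dots,k_d\ge0}
\langle\varphi\,|\,f_0^{k_0}f_{\sigma_1}f_0^{k_1}\cdots
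f_{\sigma_d}f_0^{k_d}\rangle\,z_0^{k_0}\cdots z_d^{k_d}\\
=M(z_1-z_0,\dots,z_d-z_{d-1}\,|\,\sigma),
\end{multline}
where $\langle\varphi\,|\,\cdot\,\rangle$ denotes a coefficient. The product
of the $\ad(-f_0)^{k_i}(f_{\sigma_i})$ corresponds to
$u_1^{k_1}\cdots u_d^{k_d}$ with colours $\sigma$. Hence $\ma$ identifies
$\A_n^\dagger$ with the algebra of $[n]$-coloured moulds over $\F_\ser$.

Let $\pi$ be the projection of $\A_n$ which kills the words beginning with
$f_0$. Its image is the algebra of series in
\[
Y_k^\sigma=f_\sigma(-f_0)^{k-1}\qquad(k\ge1,\ \sigma\in[n]).
\]
We write $Y_k=Y_k^1$. Setting $z_0=0$ and $z_i=-v_i$ in \eqref{eq:ma}, we
see that $\pi(\varphi)$ becomes $\check M$ under the identification
\[
Y_{k_1}^{\sigma_1}\cdots Y_{k_d}^{\sigma_d}\longleftrightarrow
v_1^{k_1-1}\cdots v_d^{k_d-1}\text{ with colours }\sigma .
\]
Under this identification $\times$ is concatenation, and $\Delta$ is the
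harmonic coproduct, that is, the algebra homomorphism with
\[
\Delta Y_k=\sum_{i+j=k}Y_i\otimes Y_j\qquad(Y_0=1).
\]
By Lemma \ref{lem:prolong}, $\Delta$ is multiplicative and coassociative
over $\F$ as well, on whichever group of variables it acts. It sends a
constant $\Gamma(t)$ to $\Gamma(s+t)$.

\subsection{Review on $\GARI(\F)_{\as+\bal}$ and $\GARI(\F)_{\as+\pent}$}
\label{ss:sets}

Let $x,y$ be variables. For $\xi\in\{x,y\}$ put $\epsilon_1=\xi$,
$\epsilon_2=xy$ and
\[
Z^{xy,\xi}(u_1,\dots,u_d\,|\,\sigma)
=\sum_{0=n_0<n_1<\dots<n_d}\ \prod_{i=1}^d
\frac{\epsilon_{\sigma_i}^{\,n_i-n_{i-1}}}{n_i+u_1+\dots+u_i}.
\]
Let $Z^\xi$ be the uncoloured mould obtained by taking all $\sigma_i=1$.
These are the moulds $\minus(\Zag^{xy,\xi})$ and $\minus(\Zag^\xi)$ of
\cite[\S2.2]{FHK}. The \emph{balance map} $\bal$ is the linear operation on
$\PP$, given by formulas, such that
\begin{equation}\label{eq:defbal}
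\bal(Z^y\otimes Z^{xy,x})=Z^x\otimes Z^{xy,y}.
\end{equation}
In particular $\bal$ fixes the component of length zero.

The Lie algebra $\mathfrak t_4$ has generators $t_{ij}=t_{ji}$, for
$i\ne j$ in $\{0,1,2,3\}$. Its relations say that, for
$\{i,j,k,l\}=\{0,1,2,3\}$,
\begin{equation}\label{eq:t4}
t_{ij}\ \text{ commutes with }\ t_{kl},\quad t_{ik}+t_{jk},\quad
t_{il}+t_{jl}.
\end{equation}
In \cite[\S1.9]{FHK} the space
$\PP(\F_\ser)=\A_1^\dagger\,\widehat\otimes\,\A_2^\dagger$ is identified
with a subalgebra of $\widehat{U\mathfrak t_4}$ by
\begin{equation}\label{eq:coord}
\varphi_1\otimes\varphi_2\longmapsto
\varphi_1(t_{02},t_{12})\,\varphi_2(t_{03},t_{13},t_{23}),
\end{equation}
and the resulting product is written $\diamond$. For $M=\ma(\varphi)$ and
disjoint sets $I\ni0$, $J$, $K$ one puts
$M^{I,J,K}=\varphi(t_{IJ},t_{JK})$, where
$t_{IJ}=\sum_{i\in I,j\in J}t_{ij}$. These operations are given by
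formulas, which define them over $\F$. For $\psi\in\A_1^\dagger$, the
element $\psi^{1,2,3}=\psi(t_{12},t_{23})=\psi(-t_{13}-t_{23},t_{23})$ is a
constant polymould.

\begin{defn}[{\cite[\S2.3]{FHK}}]
The set $\GARI(\F)_{\as+\bal}$ consists of the symmetral moulds $M$ such
that
\begin{equation}\label{eq:bal}
\bal(M\otimes M_{[2]})=M\otimes(M_{[2]}\times C)
\end{equation}
for some constant mould $C$ with colours in $[2]$. The set
$\GARI(\F)_{\as+\pent}$ consists of the symmetral moulds $M$ such that
\begin{equation}\label{eq:pent}
M^{01,2,3}\diamond M^{0,1,23}
=M^{0,1,2}\diamond M^{0,12,3}\diamond\psi^{1,2,3}
\end{equation}
for some $\psi\in\A_1$ which is the exponential of a Lie series without
linear terms. (Such a $\psi$ lies in $\A_1^\dagger$.) An underlined
subscript, here or in $\GARI(\F)_{\as*\is}$, adds the condition that
$M(x_1)$ is even.
\end{defn}

\section{Inclusions into $\GARI(\F)_{\as*\is}$}

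We introduce $\Lambda$ in \S\ref{ss:cocycle} and show that its vanishing
implies the harmonic relations. We apply it to the balance condition in
\S\ref{ss:bal} and to the pentagon equation in \S\ref{ss:pent}; these two
subsections are independent. The theorem follows in \S\ref{ss:main}.

\subsection{The operation $\Lambda$ and the correction factor}
\label{ss:cocycle}

For a stuffle $\tau\in\bv*\bw$, let $d$ be its length. Let $i$ and $j$ be
the positions of the letters containing $v_p$ and $w_q$, with $i=0$ if
$p=0$ and $j=0$ if $q=0$. Then $\max(i,j)=d$. We write $2^k1^l$ for the
sequence of $k$ colours $2$ followed by $l$ colours $1$.

\begin{defn}\label{def:Lambda}
For $N\in\PP(\F)$ put
\begin{equation}\label{eq:Lambda}
\Lambda(N)(\bv;\bw)=\check N(\bv;\bw\,|\,1^q)
-\sum_{\tau\in\bv*\bw}\check N(\emptyset;\tau\,|\,2^i1^{d-i}).
\end{equation}
For a constant mould $C(f_1,f_2)$ put
$c_{k,l}=\langle C\,|\,f_2^kf_1^l\rangle$ and
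\[
\Gamma_C(t)=\exp\Bigl(\sum_{k\ge1}c_{k,1}\frac{t^{k+1}}{k+1}\Bigr).
\]
\end{defn}

The operation $\Lambda$ is linear and given by formulas.

\begin{prop}\label{prop:cocycle}
Let $M\in\GARI(\F)$, and let $C$ be constant with $C(\emptyset)=1$. If
$\Lambda(M\otimes(M_{[2]}\times C))=0$, then $\check M\times\Gamma_C$ is
symmetril.
\end{prop}

\begin{proof}
\step1
Put $S=\check M$ and $N=M\otimes(M_{[2]}\times C)$, and let
\[
C_0(t)=\sum_{l\ge0}c_{0,l}\,t^l,\qquad
D(s,t)=\sum_{k\ge1,\ l\ge0}c_{k,l}\,(s+t)^{k-1}s\,t^l .
\]
Since $C$ is constant, $\check N=S\otimes(S_{[2]}\times C)$. So the first
term of \eqref{eq:Lambda} is $(S\otimes S)\times C_0(t)$.

In the second term each stuffle is cut as $\tau=\tau'\tau''$, with $S$
evaluated on $\tau'$ and $C$ on the colours of $\tau''$. A bracket in
$\tau''$ gives zero, as the divided difference of a constant. Two cases
remain. Either $\tau''$ consists of $l$ letters $w$, and its colours are
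$1^l$. Or it consists of $k-1$ letters of either kind, then $v_p$, then $l$
letters $w$, and its colours are $2^k1^l$. For fixed $\tau''$, the sum over
$\tau'$ is $\Delta S$ at the remaining variables. Recording each $v$ of
$\tau''$ by $s$ and each $w$ by $t$, we find that the sum in
\eqref{eq:Lambda} is $\Delta S\times(C_0(t)+D(s,t))$. The hypothesis
therefore reads
\begin{equation}\label{eq:twisted}
S\otimes S=\Delta S\times B(s,t),\qquad B=1+D(s,t)/C_0(t).
\end{equation}

\step2
Put $\Delta^{(2)}=(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$. Apply
$\Delta\otimes\id$ and $\id\otimes\Delta$ to \eqref{eq:twisted}, and use
\eqref{eq:twisted} once more. This gives
\[
S\otimes S\otimes S=\Delta^{(2)}S\times B(r+s,t)B(r,s)
=\Delta^{(2)}S\times B(r,s+t)B(s,t).
\]
The polymould $\Delta^{(2)}S$ is invertible, since its component of length
zero is $1$. Hence
\begin{equation}\label{eq:cocycle}
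B(r+s,t)B(r,s)=B(r,s+t)B(s,t)\quad\text{in }\Q[[r,s,t]].
\end{equation}

\step3
Setting $s=0$ in \eqref{eq:cocycle} gives $B(r,0)=B(0,t)=1$. So $c_{k,0}=0$
for $k\ge1$. With $G=\log\Gamma_C$, it follows that
\[
\partial_t\log B(s,t)\big|_{t=0}=\sum_{k\ge1}c_{k,1}s^k=G'(s).
\]
The logarithmic derivative of \eqref{eq:cocycle} in $t$ at $t=0$ is thus
\[
G'(r+s)=\partial_s\log B(r,s)+G'(s).
\]
Integrating from $s=0$, we get
$\Gamma_C(r+s)=B(r,s)\Gamma_C(r)\Gamma_C(s)$. By \eqref{eq:twisted},
\[
\Delta(S\times\Gamma_C)=\Delta S\times B(s,t)\Gamma_C(s)\Gamma_C(t)
=(S\times\Gamma_C)\otimes(S\times\Gamma_C).\qedhere
\]
\end{proof}

\subsection{The balance condition}\label{ss:bal}

We use the following classical fact \cite{Ch,DDMS}. Let $\Sigma$ be a finite
subset of $\C$. The iterated integrals from $0$ to $x$ of the words in the
forms $dz/(z-c)$, $c\in\Sigma$, which do not begin with $dz/z$, are linearly
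independent over $\C$ as functions of $x$.

\begin{prop}\label{prop:bal}
For every mould $M$ we have $\Lambda(\bal(M\otimes M_{[2]}))=0$.
\end{prop}

\begin{proof}
We show that every $N\in\PP(\F)$ satisfies
\begin{equation}\label{eq:Lambdabal}
\Lambda(\bal N)(\bv;\bw)=\sum_{\tau\in\bv*\bw}
\bigl(\check N(\emptyset;\tau\,|\,2^j1^{d-j})
-\check N(\emptyset;\tau\,|\,2^d)\bigr).
\end{equation}
This suffices, because $M\otimes M_{[2]}$ does not depend on the colours.

First let $N=Z^y\otimes Z^{xy,x}$. Put
\[
L_{k,l}(v_1,\dots,v_d)=\sum_{0=n_0<n_1<\dots<n_d}
\frac{x^{n_k}y^{n_l}}{(n_1-v_1)\cdots(n_d-v_d)}.
\]
At the colours $2^k1^{d-k}$, the moulds $\check Z^{xy,y}$ and
$\check Z^{xy,x}$ equal $L_{k,d}$ and $L_{d,k}$ respectively. The divided
difference of $1/(n-v)$ is $1/((n-v)(n-w))$. So multiplying two nested sums
gives $\check Z^x(\bv)\check Z^y(\bw)=\sum_\tau L_{i,j}(\tau)$. By
\eqref{eq:defbal}, the two sides of \eqref{eq:Lambdabal} are
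\[
\sum_\tau(L_{i,j}-L_{i,d})(\tau)\qquad\text{and}\qquad
\sum_\tau(L_{d,j}-L_{d,d})(\tau).
\]
They agree term by term, because $i=d$ or $j=d$.

Now clear the denominators in \eqref{eq:Lambdabal}. Each Taylor coefficient
of the difference of the two sides is then a finite $\Q$-linear combination
of Taylor coefficients of $\check N$. For the $N$ above, the latter are the
products $I(y)J(x,y)$. Here $J$ runs over the iterated integrals from $0$ to
$x$ in $dz/z$, $dz/(1-z)$ and $y\,dz/(1-yz)$, and $I$ over those from $0$ to
$y$ in the first two forms, none beginning with $dz/z$. These products are
linearly independent: apply the fact above in $x$ for fixed $0<y<1$, and
then in $y$. So all the combinations are trivial, and \eqref{eq:Lambdabal}
holds for polynomial $N$. Lemma \ref{lem:prolong} gives the general case.
\end{proof}

\subsection{The pentagon equation}\label{ss:pent}

In $R=\A_1\widehat\otimes\A_1$ put
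\[
\alpha=f_0\otimes1,\quad s=f_1\otimes1,\quad
\beta=1\otimes f_0,\quad t=1\otimes f_1,\quad \delta=\alpha-\beta-t .
\]
Thus $\alpha$ and $s$ commute with $\beta$ and $t$. Consider the matrices
\begin{gather*}
a=\begin{pmatrix}\alpha&\delta&0\\0&\beta&0\\0&0&\alpha\end{pmatrix},\qquad
b=\begin{pmatrix}\alpha&\delta&-\delta\\0&\beta&0\\0&0&\beta\end{pmatrix},\\
e_1=\begin{pmatrix}0&0&0\\0&0&s\\0&0&s\end{pmatrix},\qquad
e_2=\begin{pmatrix}0&0&0\\0&0&0\\0&0&t\end{pmatrix},\qquad
e_3=\begin{pmatrix}0&0&0\\s&s+t&-s\\0&0&0\end{pmatrix}.
\end{gather*}

\begin{lem}\label{lem:rep}
There is a representation $\widehat{U\mathfrak t_4}\to\mathrm{Mat}_3(R)$ with
\[
(t_{01},\,t_{12},\,t_{23},\,t_{13},\,t_{02},\,t_{03})\longmapsto
(a,\ e_1,\ e_2,\ e_3,\ b-a-e_1,\ -b-e_2-e_3).
\]
\end{lem}

\begin{proof}
We write $t_{ij}$ also for its proposed image. Then $b=t_{01}+t_{02}+t_{12}$,
and we put
\[
\Omega=t_{12}+t_{23}+t_{13}
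=\begin{pmatrix}0&0&0\\s&s+t&0\\0&0&s+t\end{pmatrix}.
\]
One sees at once that
\[
[b,a]=[b,e_1]=[\Omega,e_1]=[\Omega,e_2]=[a,e_2]=0.
\]
The only nonzero column of $t_{02}$ is the third, with entries $-\delta$,
$-s$, $\beta-\alpha-s$. So $t_{02}t_{13}=0$. Also $t_{13}t_{02}=0$, because
\[
-s\delta-(s+t)s-s(\beta-\alpha-s)=0 .
\]
Thus $b$ and $\Omega$ each commute with their three summands, and
$[t_{01},t_{23}]=[t_{02},t_{13}]=0$. For every pair $ij\ne03$ this gives two
of the three relations \eqref{eq:t4}. The third follows, since the six
matrices $t_{ij}$ have sum zero. For $ij=03$, we now have
$[t_{03},t_{12}]=0$ and
\[
[t_{03},t_{01}+t_{13}]=-[t_{01},t_{03}+t_{13}]-[t_{13},t_{01}+t_{03}]=0,
\]
and again the third relation follows.
\end{proof}

For $g\in\mathrm{Mat}_3(R)$, let $\lambda(g)$ be the image under
$\pi\otimes\pi$ of the entry in row $2$ and column $3$. We write $\equiv$
for congruence modulo the right ideal
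$\ker(\pi\otimes\pi)=\alpha R+\beta R$.

\begin{lem}\label{lem:coefficient}
For $\varphi_1\in\A_1^\dagger$ and $\varphi_2\in\A_2^\dagger$ we have
\[
\lambda\bigl(\varphi_1(a,e_1)\,\varphi_2(b,e_2,e_3)\bigr)
=\Lambda(\varphi_1\otimes\varphi_2).
\]
\end{lem}

\begin{proof}
Let $c$ be the constant term of $\varphi_1$. Write
$(0,1,0)=(0,1,-1)+(0,0,1)$. Since $(0,1,-1)a\equiv0$ and $(0,1,-1)e_1=0$,
\[
(0,1,0)\,\varphi_1(a,e_1)\equiv(0,\ c,\ \pi(\varphi_1)\otimes1-c).
\]
This row times $b$ is $\equiv0$, so we may replace $\varphi_2$ by
$\pi(\varphi_2)$, a series in the $Y_k^1$ and $Y_k^2$. Put
$Y_k'=Y_k\otimes1$ and $Y_k''=1\otimes Y_k$. The images of $Y_k^1$ and
$Y_k^2$ are
\[
e_2(-b)^{k-1}=\begin{pmatrix}0&0&0\\0&0&0\\0&0&Y_k''\end{pmatrix},\quad
e_3(-b)^{k-1}=\begin{pmatrix}0&0&0\\
Y_k'&\Delta Y_k&Y_k''-\Delta Y_k\\0&0&0\end{pmatrix}.
\]
The second formula follows by induction from
$\Delta Y_{k+1}=-Y_k'\delta-(\Delta Y_k)\beta$.

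Consequently a word in which colour $1$ precedes colour $2$ contributes
zero. The word $Y^2_{k_1}\cdots Y^2_{k_i}Y^1_{k_{i+1}}\cdots Y^1_{k_d}$
contributes
\[
\begin{cases}
(\pi(\varphi_1)-c)\otimes Y_{k_1}\cdots Y_{k_d}&(i=0),\\[2pt]
-c\,\Delta(Y_{k_1}\cdots Y_{k_{i-1}})\,(\Delta Y_{k_i}-Y''_{k_i})\,
Y''_{k_{i+1}}\cdots Y''_{k_d}&(i\ge1).
\end{cases}
\]
This is \eqref{eq:Lambda}. Indeed, the factor $\Delta Y_{k_i}-Y''_{k_i}$
says that the $i$th letter of the stuffle contains a $v$, and the later
factors say that only $w$'s follow.
\end{proof}

To pass to the coordinates \eqref{eq:coord} we use the substitution
\[
\rev(\varphi_1\otimes\varphi_2)
=\varphi_1(-f_0-f_1,f_1)\otimes\varphi_2(-f_0-f_1-f_2,f_2,f_1)
\]
of \cite[\S2.2]{FHK}. It is given by formulas. To see this, note that
$(f_0+g)^k$ is the sum of the words $f_0^{k_0}gf_0^{k_1}\cdots gf_0^{k_r}$
with $k_0+\dots+k_r=k-r$. For fixed $r$, the sum of the corresponding
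monomials $z_0^{k_0}\cdots z_r^{k_r}$ is the divided difference of $z^k$ at
$z_0,\dots,z_r$. So, in the variables of \eqref{eq:ma}, each component of
$\rev(N)$ is a finite signed sum of iterated divided differences of
components of $\minus(N)$.

\begin{prop}\label{prop:pent}
Let $M$ be a mould, $\psi\in\A_1^\dagger$ and $C=\psi(-f_1-f_2,f_1)$. Then
\begin{align*}
\Lambda\circ\rev\,(M^{01,2,3}\diamond M^{0,1,23})&=0,\\
\Lambda\circ\rev\,(M^{0,1,2}\diamond M^{0,12,3}\diamond\psi^{1,2,3})
&=\Lambda(M\otimes(M_{[2]}\times C)).
\end{align*}
\end{prop}

\begin{proof}
By Lemma \ref{lem:prolong} we may assume $M=\ma(\varphi)$ with
$\varphi\in\A_1^\dagger$. We apply the representation of
Lemma \ref{lem:rep}, and simplify with \eqref{eq:shift}. The element
\eqref{eq:coord} becomes
$\varphi_1(-a-e_1,e_1)\,\varphi_2(-b-e_2-e_3,e_3,e_2)$. By
Lemma \ref{lem:coefficient}, therefore, $\Lambda\circ\rev$ is the matrix
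coefficient $\lambda$.

The product $M^{01,2,3}\diamond M^{0,1,23}$ becomes
\[
\varphi(b-a,e_2)\,\varphi(a,e_1+e_3)=\varphi(b,e_2)\,\varphi(a,e_1+e_3).
\]
The second rows of $b$ and $e_2$ are $\equiv0$. The matrices $a$ and
$e_1+e_3$ are block diagonal, with blocks of sizes $2$ and $1$. So $\lambda$
vanishes on this product.

The product $M^{0,1,2}\diamond M^{0,12,3}\diamond\psi^{1,2,3}$ becomes
\[
\varphi(a,e_1)\,\varphi(b-e_1,e_2+e_3)\,\psi(e_1,e_2)
=\varphi(a,e_1)\,\varphi(b,e_2+e_3)\,C(e_2,e_3),
\]
where we shifted the first argument of $\psi$ by $-\Omega$. Now apply
Lemma \ref{lem:coefficient} to $\varphi_1=\varphi$ and
$\varphi_2=\varphi(f_0,f_1+f_2)\,C(f_1,f_2)$, whose mould is
$M_{[2]}\times C$.
\end{proof}

\subsection{The inclusions}\label{ss:main}

\begin{thm}\label{thm:main}
Let $\F$ be a divisible family of functions and $M\in\GARI(\F)$. Suppose
that $M$ satisfies \eqref{eq:bal}, or that it satisfies \eqref{eq:pent} and
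$C=\psi(-f_1-f_2,f_1)$. Then $\Gamma_C\times\swap(\minus(M))$ is symmetril.
In particular $\minus$ gives inclusions
\[
\GARI(\F)_{\as+\bal}\hookrightarrow\GARI(\F)_{\as*\is},\qquad
\GARI(\F)_{\as+\pent}\hookrightarrow\GARI(\F)_{\as*\is},
\]
and it maps $\GARI(\F)_{\underline{\as+\bal}}$ and
$\GARI(\F)_{\underline{\as+\pent}}$ into $\GARI(\F)_{\underline{\as*\is}}$.
\end{thm}

\begin{proof}
In both cases the component of length zero gives $C(\emptyset)=1$. Apply
$\Lambda$ to \eqref{eq:bal}, or $\Lambda\circ\rev$ to \eqref{eq:pent}. By
Proposition \ref{prop:bal}, or Proposition \ref{prop:pent}, we get
$\Lambda(M\otimes(M_{[2]}\times C))=0$. Proposition \ref{prop:cocycle} and
\eqref{eq:reverse} give the first assertion. The rest follows because
$\minus$ is an involution preserving symmetrality and the evenness of
$M(x_1)$.
\end{proof}

For power series we recover the regularized double shuffle relations.

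\begin{cor}[\cite{F11}]\label{cor:classical}
Let $\varphi\in\A_1$ be the exponential of a Lie series, and suppose that
$\varphi^{01,2,3}\varphi^{0,1,23}
=\varphi^{0,1,2}\varphi^{0,12,3}\varphi^{1,2,3}$
in $\widehat{U\mathfrak t_4}$. Then
\[
\varphi_*=\pi(\varphi)\,\exp\Bigl(\sum_{k\ge2}
\langle\varphi\,|\,f_1f_0^{k-1}\rangle\frac{Y_1^k}{k}\Bigr)
\]
satisfies $\Delta\varphi_*=\varphi_*\otimes\varphi_*$.
\end{cor}

\begin{proof}
The part of degree one of the pentagon equation shows that $\varphi$ has no
linear terms. So $\ma(\varphi)$ satisfies \eqref{eq:pent} with
$\psi=\varphi$. By \eqref{eq:ma} for $d=0$ and $d=1$, we have
$c_{k,1}=(-1)^k\langle\varphi\,|\,f_0^kf_1\rangle
=\langle\varphi\,|\,f_1f_0^k\rangle$ for $k\ge1$. Hence
$\varphi_*=\check M\times\Gamma_C$ for $M=\ma(\varphi)$.
\end{proof}

\begin{cor}\label{cor:linear}
Let $A$ be a mould with $A(\emptyset)=0$ which is linearly balanced, that
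is,
\[
\bal(A\otimes1+1\otimes A_{[2]})=A\otimes1+1\otimes(A_{[2]}+C)
\]
for a constant mould $C$. Then $T=\log\Gamma_C+\swap(\minus(A))$ is
alternil, that is, $\Delta T=T\otimes1+1\otimes T$.
\end{cor}

\begin{proof}
Tensor $\F$ and the constants with $\Q[\varepsilon]/(\varepsilon^2)$. The
linear identity \eqref{eq:Lambdabal} persists, and the proof of
Proposition \ref{prop:cocycle} is unchanged. The pair
$(1+\varepsilon A,\,1+\varepsilon C)$ satisfies \eqref{eq:bal}, so
$1+\varepsilon T$ is symmetril. Take the coefficient of $\varepsilon$.
\end{proof}

\begin{thebibliography}{DDMS}

\bibitem[AT]{AT} A.~Alekseev and C.~Torossian,
\emph{The Kashiwara--Vergne conjecture and Drinfeld's associators},
Ann. of Math. \textbf{175} (2012), 415--463.

\bibitem[Ch]{Ch} K.-T.~Chen, \emph{Iterated path integrals},
Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem[DT]{DT} P.~Deligne and T.~Terasoma,
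\emph{Harmonic shuffle relation for associators}, preprint, 2005.

\bibitem[DDMS]{DDMS} M.~Deneufch\^atel, G.~H.~E.~Duchamp,
V.~Hoang Ngoc Minh and A.~I.~Solomon,
\emph{Independence of hyperlogarithms over function fields via algebraic
combinatorics}, Lecture Notes in Comput. Sci. \textbf{6742} (2011),
127--139.

\bibitem[Dr]{Dr} V.~G.~Drinfeld,
\emph{On quasitriangular quasi-Hopf algebras and on a group that is closely
connected with $\mathrm{Gal}(\overline{\Q}/\Q)$},
Leningrad Math. J. \textbf{2} (1991), 829--860.

\bibitem[E]{E} J.~\'Ecalle,
\emph{The flexion structure and dimorphy: flexion units, singulators,
generators, and the enumeration of multizeta irreducibles},
CRM Series \textbf{12}, Ed. Norm., Pisa, 2011.

\bibitem[EF1]{EF1} B.~Enriquez and H.~Furusho,
\emph{The Betti side of the double shuffle theory. I. The harmonic
coproducts}, Selecta Math. \textbf{27} (2021), Paper No.~79.

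\bibitem[EF2]{EF2} B.~Enriquez and H.~Furusho,
\emph{The Betti side of the double shuffle theory. II. Double shuffle
relations for associators}, Selecta Math. \textbf{29} (2023), Paper No.~3.

\bibitem[F11]{F11} H.~Furusho,
\emph{Double shuffle relation for associators},
Ann. of Math. \textbf{174} (2011), 341--360.

\bibitem[F22]{F22} H.~Furusho,
\emph{The pentagon equation and the confluence relations},
Amer. J. Math. \textbf{144} (2022), 873--894.

\bibitem[FHK]{FHK} H.~Furusho, M.~Hirose and N.~Komiyama,
\emph{Associators in mould theory}, arXiv:2312.15423, version dated
June 23, 2026.

\bibitem[HS]{HS} M.~Hirose and N.~Sato,
\emph{Iterated integrals on $\mathbb P^1\setminus\{0,1,\infty,z\}$ and a
class of relations among multiple zeta values},
Adv. Math. \textbf{348} (2019), 163--182.

\bibitem[IKZ]{IKZ} K.~Ihara, M.~Kaneko and D.~Zagier,
\emph{Derivation and double shuffle relations for multiple zeta values},
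Compos. Math. \textbf{142} (2006), 307--338.

\bibitem[L]{L} M.~Lazard,
\emph{Sur les groupes de Lie formels \`a un param\`etre},
Bull. Soc. Math. France \textbf{83} (1955), 251--274.

\bibitem[M]{M} N.~Markarian,
\emph{Multiplicative convolution and double shuffle relations},
arXiv:2604.26357.

\bibitem[R]{R} G.~Racinet,
\emph{Doubles m\'elanges des polylogarithmes multiples aux racines de
l'unit\'e}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{95} (2002),
185--231.

\bibitem[S]{S} L.~Schneps,
\emph{ARI, GARI, Zig and Zag: an introduction to Ecalle's theory of multiple
zeta values}, arXiv:1507.01534.

\end{thebibliography}

\end{document}
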